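\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\ZZ{\mathbb{Z}}
\def\KK{\mathbb{K}}
\def\HH{\mathcal{H}}
\def\eps{\varepsilon}

\begin{document}

\title[The converse of the Gale--Robinson theorem]
{The converse of the Gale--Robinson theorem and the non-integrality of Somos sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fomin and Zelevinsky proved the Laurent property for the octahedron and cube recurrences and for their projections, the Gale--Robinson recurrences. We show that this list is complete: a bilinear recurrence with at least two terms, in any dimension and with any nonzero coefficients in any field, has the Laurent property only if it is a projection of the octahedron or cube recurrence. We also prove that the Somos-$n$ sequence contains a non-integer for every $n\ge 8$.
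\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We determine which bilinear recurrences exhibit the Laurent phenomenon, and which Somos sequences consist of integers. In each of the three theorems below, the positive direction comes from the work of S.~Fomin and A.~Zelevinsky \cite{FZ}, and the converse is the subject of this paper. Throughout, $\KK$ is an arbitrary field.

\begin{example}[Somos recurrences]
Let $n\ge2$, let $I$ be a non-empty set of integers $i$ with $1\le i\le n/2$, and let $\alpha_i\in\KK^\times$ for $i\in I$. Starting from independent variables $y_0,\dots,y_{n-1}$, define a sequence by
\begin{equation}\label{eq:somos}
y_{k+n}\,y_k=\sum_{i\in I}\alpha_i\,y_{k+i}\,y_{k+n-i}.
\end{equation}
Any $n$ consecutive terms generate the same field, so no term is zero. We say that $I$ is of \emph{Gale--Robinson type} if either $|I|\le2$, or $|I|=3$ and the three pairs $\{i,n-i\}$ have representatives with sum~$n$. For $I=\{p<q<r\}$, this means that $p+q+r=n$ or $p+q=r$.
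\end{example}

\begin{theorem}\label{th:one}
The following are equivalent:
\begin{itemize}
\item[(a)] every $y_k$ is a Laurent polynomial in $y_0,\dots,y_{n-1}$;
\item[(b)] the single term $y_{2n}$ is a Laurent polynomial in $y_0,\dots,y_{n-1}$;
\item[(c)] $I$ is of Gale--Robinson type.
\end{itemize}
\end{theorem}

The implication (c)$\Rightarrow$(a) is \cite[Theorems 1.4 and 1.8]{FZ}, which settled the conjecture of D.~Gale and R.~Robinson \cite{Gale}. The converse shows that no choice of coefficients produces another example; in particular, there is none with four or more terms. Moreover, failure always occurs at the first possible place, since $y_n,\dots,y_{2n-1}$ are trivially Laurent polynomials.

Earlier classifications start from a sufficient condition for Laurentness. A.~Fordy and R.~Marsh \cite{FM} classified quivers of period one. J.~Alman, C.~Cuenca and J.~Huang \cite{ACH} classified seeds of period one in the Laurent phenomenon algebras of \cite{LP}, for orders $2$ and $3$ and for a class of binomials. As they point out, a recurrence can be Laurent without coming from such a seed.

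\begin{example}[Bilinear recurrences on a lattice]
Let $w,u_1,\dots,u_r\in\ZZ^d$. Assume that the pairs $\{u_i,w-u_i\}$ are distinct, and that some linear form is positive on all the vectors $u_i$ and $w-u_i$. Write $h\le h'$ if $h'-h$ is a nonnegative integer combination of these vectors. Call a non-empty set $\HH\subset\ZZ^d$ \emph{admissible} if it is an upper set for this order and each of its elements has only finitely many elements of $\HH$ below it. For $\alpha_1,\dots,\alpha_r\in\KK^\times$, consider the recurrence
\begin{equation}\label{eq:lattice}
y_{h+w}\,y_h=\sum_{i=1}^r\alpha_i\,y_{h+u_i}\,y_{h+w-u_i}\qquad(h\in\HH).
\end{equation}
It has the \emph{Laurent property} if, for every admissible $\HH$, it has a solution in Laurent polynomials in independent variables $y_h$ indexed by $H_{\rm init}=\{h\in\HH: h-w\notin\HH\}$.
\end{example}

\begin{theorem}\label{th:lattice}
The recurrence \eqref{eq:lattice} has the Laurent property if and only if either $r\le2$, or $r=3$ and the three pairs $\{u_i,w-u_i\}$ have representatives with sum~$w$.
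\end{theorem}

The case $r=1$ is trivial, and the other two cases are the projections of the octahedron and cube recurrences. Their Laurent property follows from \cite[Theorems 1.2 and 1.6]{FZ}; see \cite{CS,Speyer} for combinatorial proofs. The general recurrence \eqref{eq:lattice} was considered by T.~Mase \cite{Mase}, who determined which variable coefficients preserve Laurentness for the octahedron and cube recurrences.

\begin{example}[The Somos-$n$ sequence]
In \eqref{eq:somos}, take $I=\{1,\dots,\lfloor n/2\rfloor\}$, and set all the coefficients and all the initial terms equal to~$1$. The result is a sequence of positive rational numbers.
\end{example}

\begin{theorem}\label{th:int}
The Somos-$n$ sequence consists of integers if and only if $n\le7$. For $n\ge8$, some $y_k$ with $2n\le k<5n/2$ is not an integer.
\end{theorem}

The first assertion is often quoted on the strength of computation. The index of the first non-integer is tabulated for $8\le n\le69$ in \cite{OEIS}, where M.~Somos remarked in 2014 that no proof for all $n\ge8$ seemed to have been published. K.~Mourad \cite{Mourad} announced a proof for infinitely many~$n$. We rely on the table in \cite{OEIS} for $8\le n\le 69$, and give a proof for all $n\ge70$. Theorem~\ref{th:int} does not follow from Theorem~\ref{th:one}, because a rational function that is not a Laurent polynomial may still take an integer value at $(1,\dots,1)$.

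\medskip

Our main tool for Theorems \ref{th:one} and \ref{th:lattice} is the Three Zeros Lemma (Theorem~\ref{th:zeros}). We begin by reducing the recurrence modulo $y_n$. This step is classical: it is used in direct proofs of Laurentness and in the singularity confinement test (see \cite{Hone,Mase}). We then move to a different cluster of independent variables and let two more terms vanish. This turns the divisibility required by Laurentness into an identity, and only one side of that identity has a pole.

For Theorem~\ref{th:int}, we use the fact that the Somos-$n$ recurrence is linear in the newest terms for a long stretch after $y_{2n}$. This linear recurrence has a conservation law. As a result, integrality would force $1+2^j(\lfloor n/2\rfloor-1)$ to divide the value at $j$ of a single cubic polynomial, for all $j$ up to about $n/8$.

Section~\ref{sec:zeros} contains the Three Zeros Lemma. Theorems \ref{th:one} and \ref{th:lattice} are deduced from it in Sections \ref{sec:one} and~\ref{sec:lattice}. The conservation law is derived in Section~\ref{sec:law} and applied in Section~\ref{sec:int}.

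Two related conjectures are not settled here. Somos \cite{Somos} conjectured that the three-term recurrence with indeterminate coefficients and initial terms equal to $1$ produces polynomials only in Gale--Robinson type; Theorem~\ref{th:one} is the counterpart with arbitrary coefficients and indeterminate initial terms. P.~Hanna \cite{OEIS} conjectured that the first non-integer in Theorem~\ref{th:int} is always $y_{2n}$ or $y_{2n+1}$.

\section{The Three Zeros Lemma}\label{sec:zeros}

Fix $n$, $I$ and the $\alpha_i$ as in \eqref{eq:somos}. Let $v_1,\dots,v_{n-1}$ be independent variables, put $v_0=0$, and write
\[
F_t=\sum_{i\in I}\alpha_i\,v_{t-i}\,v_{t-n+i}\qquad(0\le t\le n).
\]
Here $v_{-1},\dots,v_{1-n}$ are defined successively by the \emph{exchange relations}
\begin{equation}\label{eq:exch}
v_t\,v_{t-n}=F_t\qquad(t=n-1,\dots,1).
\end{equation}
All the $v_j$ and $F_t$ are Laurent polynomials in $v_1,\dots,v_{n-1}$.

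\begin{theorem}[The Three Zeros Lemma]\label{th:zeros}
If $I$ is not of Gale--Robinson type, then $F_n$ does not divide $F_0$ in $\KK[v_1^{\pm1},\dots,v_{n-1}^{\pm1}]$.
\end{theorem}

The proof takes up the rest of this section. We have $|I|\ge3$. Let $p<q$ be the two smallest elements of $I$, so that $n\ge2q+2$. We call the summand of $F_t$ indexed by $i$ its \emph{$i$-term}. Different terms of $F_t$ involve disjoint sets of indices, all of which lie in the interval $[t-n+p,\,t-p]$.

\begin{lemma}\label{lem:comb}
{\rm(a)} Each $F_t$ has a term involving none of the indices $-p,0,p$.

{\rm(b)} There is an $s\in I$ with $s>q$ and $p+q\notin\{s,n-s\}$.
\end{lemma}

\begin{proof}
If (a) fails, then $|I|=3$ and the numbers $t-p,t,t+p$ represent the three pairs $\{i,n-i\}$. All three lie in $[p,n-p]$, and one of them equals $p$ or $n-p$. So they are either $p,2p,3p$ or $n-3p,n-2p,n-p$. In both cases $p,2p,n-3p$ are representatives with sum~$n$, contrary to our assumption.

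If (b) fails, then $|I|=3$ and $p,q,n-p-q$ are representatives with sum~$n$.
\end{proof}

For $0\le c<n$, the \emph{cluster} $\mathbf v(c)$ consists of the $v_j$ with $c-n<j\le c$ and $j\ne0$. One passes from $\mathbf v(t)$ to $\mathbf v(t-1)$ by replacing $v_t$ with $F_t/v_t$, where $F_t$ is a nonzero polynomial in the remaining elements. Hence every cluster is algebraically independent. From now on, we take as independent variables the elements of
\[
\mathbf v(n-q-1)=\{v_j: -q\le j<n-q,\ j\neq0\},
\]
which include $v_{\pm p}$ and $v_{\pm q}$. The other entries are computed by
\begin{equation}\label{eq:out}
v_t=\frac{F_t}{v_{t-n}}\quad(t=n-q,\dots,n-1),\qquad
v_{t-n}=\frac{F_t}{v_t}\quad(t=n-q-1,\dots,1).
\end{equation}
Each independent variable occurs exactly once as a denominator in \eqref{eq:out}.

Let $\mathcal R$ be the Laurent polynomial ring in the independent variables other than $v_{\pm p}$. Division by $v_{\pm p}$ occurs only in the formulas for $v_{p-n}$ and $v_{n-p}$, and these two entries appear in no $F_t$ with $0<t<n$. Therefore all other $v_j$, and all $F_t$ with $0<t<n$, lie in $\mathcal R[v_p,v_{-p}]$. So do the sums $G_0$ and $G_n$ obtained from $F_0$ and $F_n$ by deleting the $p$-terms. With $\kappa=v_p/v_{-p}$, we have
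\begin{equation}\label{eq:split}
F_0=G_0+\alpha_p\kappa^{-1}F_p,\qquad F_n=G_n+\alpha_p\kappa F_{n-p}.
\end{equation}
We denote the specialization $v_p=v_{-p}=0$ by a bar. Together with $v_0$, these are the three zeros.

By \eqref{eq:out}, the entries $v_j$ with $j>q-n$ involve no negative powers of $v_q$. The same is then true of $G_n$, $F_{n-p}$ and $F_q$, and also of $F_p$, whose $p$-term is zero. We denote the specialization $v_p=v_{-p}=v_q=0$ by a tilde. Since $v_j$ is an independent variable for $q<j<n-q$, we have
\begin{equation}\label{eq:Gn}
\widetilde G_n=\sum_{i\in I,\ i>q}\alpha_iv_iv_{n-i}\ne0 .
\end{equation}

\begin{lemma}\label{lem:identity}
If $F_n$ divides $F_0$ in $\KK[v_1^{\pm1},\dots,v_{n-1}^{\pm1}]$, then
\begin{equation}\label{eq:identity}
\overline G_0\,\overline G_n=\alpha_p^2\,\overline F_p\,\overline F_{n-p}.
\end{equation}
\end{lemma}

\begin{proof}
We first show that $\overline F_t\ne0$ for $n-q\le t<n$. Call a cluster \emph{good} if the images $\overline v_j$ of its elements with $j\neq\pm p$ are algebraically independent. The cluster $\mathbf v(n-q-1)$ is good. Suppose that $n-q\le t<n-p$ and that $\mathbf v(t-1)$ is good. Then $\overline F_t\ne0$ by Lemma~\ref{lem:comb}(a), and the relation $\overline v_t=\overline F_t/\overline v_{t-n}$ shows that $\mathbf v(t)$ is good. Thus $\mathbf v(n-p-1)$ is good. For $n-p\le t<n$, the sum $F_t$ involves only elements of this last cluster and $v_0$, so again $\overline F_t\neq0$.

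Now grade the domain $\operatorname{Frac}(\mathcal R)[v_p^{\pm1},v_{-p}^{\pm1}]$ by total degree in $v_{\pm p}$. The lowest homogeneous component of each of $v_1,\dots,v_{n-1}$ is a unit: for $t\ge n-q$, the lowest component of $v_t$ is $\overline F_t/v_{t-n}$. By assumption $MF_0=PF_n$, where $M$ is a monomial and $P$ is a polynomial in $v_1,\dots,v_{n-1}$. By \eqref{eq:split}, $F_0$ and $F_n$ have no components of negative degree, and their components of degree zero are
\[
f_0=\overline G_0+\alpha_p\kappa^{-1}\overline F_p,\qquad
f_n=\overline G_n+\alpha_p\kappa\overline F_{n-p}\ne0 .
\]
If $f_0\ne0$, then comparing lowest components shows that $f_n$ divides $f_0$ in $\operatorname{Frac}(\mathcal R)[\kappa^{\pm1}]$. If $f_0=0$, this is trivially true. By \eqref{eq:Gn}, the root $\kappa=-\overline G_n/(\alpha_p\overline F_{n-p})$ of $f_n$ is nonzero. Substituting it into $f_0$ gives \eqref{eq:identity}.
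\end{proof}

\begin{lemma}\label{lem:Fq}
We have $\widetilde F_q\ne0$.
\end{lemma}

\begin{proof}
For $q\le c<n-q$, the nonzero members of the family $(\widetilde v_j)_{c-n<j\le c}$ are algebraically independent. This is clear for $c=n-q-1$. Passing from $c=t$ to $c=t-1$, where $q<t<n-q$, replaces the variable $v_t$ by $\widetilde F_t/v_t$, and $\widetilde F_t$ is a polynomial in the other members. Whether or not $\widetilde F_t$ vanishes, the assertion is preserved. Consequently, for $q\le t<n-q$, we have $\widetilde F_t\ne0$ as soon as one of its terms is nonzero.

Next we claim that
\begin{equation}\label{eq:nonzero}
\widetilde v_j\ne0\quad\text{for } 2q-n<j<0,\ j\ne-p .
\end{equation}
This is clear for $j\ge-q$. For smaller $j$ we use descending induction. Write $j=t-n$ with $2q<t<n-q$, and consider the products $\widetilde v_{t-p}\widetilde v_{j+p}$ and $\widetilde v_{t-q}\widetilde v_{j+q}$ occurring in $\widetilde F_t$. Their first factors are nonzero because $q<t-q<t-p<n-q$. Their second factors have distinct negative indices greater than $j$, so at most one of them vanishes. Hence $\widetilde F_t\ne0$, which proves \eqref{eq:nonzero}.

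Finally, take $s$ as in Lemma~\ref{lem:comb}(b). Both $s$ and $n-s$ lie strictly between $q$ and $n-q$. So \eqref{eq:nonzero} applies to both $q-s$ and $q-n+s$, and the $s$-term of $\widetilde F_q$ is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:zeros}]
We have
\[
\overline G_0=\alpha_q\frac{v_{-q}\overline F_q}{v_q}+\sum_{i\in I,\ i>q}\alpha_i\overline v_{-i}\overline v_{i-n},
\]
and all indices in the last sum exceed $q-n$. By Lemma~\ref{lem:Fq}, $\overline G_0$ has a pole along $v_q=0$. By \eqref{eq:Gn}, so does the left-hand side of \eqref{eq:identity}. The right-hand side has none. Thus \eqref{eq:identity} is false, and the theorem follows from Lemma~\ref{lem:identity}.
\end{proof}

\section{One-dimensional recurrences}\label{sec:one}

\begin{proof}[Proof of Theorem~\ref{th:one}]
Assume (c). If $|I|=1$, all terms are Laurent monomials. Otherwise, \cite[Theorems 1.4 and 1.8]{FZ} state that for indeterminate $\alpha_i$, every $y_k$ is a Laurent polynomial with coefficients in $\ZZ[\alpha_i:i\in I]$. Specializing the $\alpha_i$ gives (a). Clearly (a) implies (b).

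Assume (b). The terms $y_0,\dots,y_{2n-1}$ lie in $\mathcal L=\KK[y_0^{\pm1},\dots,y_{n-1}^{\pm1}]$, since they are computed by dividing by initial terms only. Identify $v_j$ with $y_{n-j}$ for $0<j<n$. Comparing \eqref{eq:somos} with \eqref{eq:exch}, we obtain by induction
\[
v_j\equiv y_{n-j}\pmod{y_n\mathcal L}\qquad(|j|<n).
\]
Hence $F_0\equiv y_{2n}y_n\equiv0$. Since $F_n=y_ny_0$, it follows that $F_0/F_n\in\mathcal L$. This quotient does not involve $y_0$, so Theorem~\ref{th:zeros} gives~(c).
\end{proof}

\begin{remark}
Section~\ref{sec:zeros} does not use that different $F_t$ have the same coefficients; in general, $\alpha_p^2$ in \eqref{eq:identity} is replaced by a product of two coefficients. So (b) implies (c) even if the $\alpha_i\in\KK^\times$ are allowed to depend on~$k$.
\end{remark}

\section{Multidimensional recurrences}\label{sec:lattice}

Both directions of Theorem~\ref{th:lattice} use J.~Propp's idea of projecting one recurrence onto another; see \cite[Section 4]{FZ} and \cite[Section 3]{Mase}.

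\begin{proof}[Proof of Theorem~\ref{th:lattice}]
Suppose that the condition of the theorem fails. The linear forms that are positive on $S=\bigcup_i\{u_i,w-u_i\}$ make up a non-empty open cone. Choose in it a form $\lambda:\ZZ^d\to\ZZ$ that does not vanish on any nonzero vector $a-b$ or $a+b+c-w$ with $a,b,c\in S$. Put $n=\lambda(w)$. The pairs $\{\lambda(u_i),n-\lambda(u_i)\}$ are then distinct, and they define a recurrence \eqref{eq:somos} that is not of Gale--Robinson type.

The set $\HH=\{h:\lambda(h)\ge0\}$ is admissible, with $H_{\rm init}=\{h:0\le\lambda(h)<n\}$. Suppose that \eqref{eq:lattice} has a Laurent solution on $\HH$, and substitute $y_h\mapsto y_{\lambda(h)}$ for $h\in H_{\rm init}$. By induction on $\lambda(h)$, every $y_h$ is sent to $y_{\lambda(h)}$. Taking $h=2w$ shows that $y_{2n}$ is a Laurent polynomial, which contradicts Theorem~\ref{th:one}.

For the converse, we may assume that $r\in\{2,3\}$. We may also take the $\alpha_i$ to be indeterminates over $\ZZ$, and specialize afterwards. The entries are then well defined and nonzero, being subtraction-free. Fix $h\in\HH$. If $r=3$, arrange that $u_1+u_2+u_3=w$ and put
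\[
\psi(i,j,k)=h+iu_1+ju_2+ku_3\qquad((i,j,k)\in\ZZ^3).
\]
If $r=2$, put
\[
\psi(i,j,k)=h+\tfrac12(i+j+k)\,w-iu_1-ju_2\qquad(i+j+k\text{ even}).
\]
The array $(y_{\psi(i,j,k)})$ satisfies the cube recurrence in the first case and the octahedron recurrence in the second. Its domain $\psi^{-1}(\HH)$ is admissible for that recurrence: $\psi$ preserves the order, and a linear form positive on $S$ shows that each fiber of $\psi$ has finitely many points below a given point. The initial set is $\psi^{-1}(H_{\rm init})$. By \cite[Theorems 1.2 and 1.6]{FZ}, the entries of these two recurrences on an admissible set are Laurent polynomials in the initial entries, with coefficients in $\ZZ[\alpha_1,\dots,\alpha_r]$. This applies to $y_h=y_{\psi(0,0,0)}$.
\end{proof}

\section{A conservation law for Somos sequences}\label{sec:law}

From now on, $(y_k)$ is the Somos-$n$ sequence with $n\ge8$. We write
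\[
n=2m+\eps\quad(\eps\in\{0,1\}),\qquad \delta=1-\eps,\qquad \mu=m-1,\qquad b_j=y_{n+j},\qquad X_j=2^j\mu,
\]
and abbreviate $X_j$ to $X$ when the index is $j$. The recurrence reads
\begin{equation}\label{eq:b}
b_jb_{j-n}=\sum_{\substack{j-n<u\le v<j\\ u+v=2j-n}}b_ub_v ,
\end{equation}
with $m$ terms on the right. Each index strictly between $j-n$ and $j$ occurs once, except that $j-m$ occurs twice if $n$ is even.

For $0\le j<n$ we have $b_{j-n}=1$, so $b_j$ is an integer. The numbers $c_j=b_j-1$ vanish for $j<0$ and satisfy
\begin{equation}\label{eq:c}
c_j=\mu+\sum_{0\le u<j}c_u+\delta c_{j-m}+\sum_{\substack{0\le u\le v\\u+v=2j-n}}c_uc_v\qquad(0\le j<n).
\end{equation}
The last two summands vanish for $j<n/2$, and therefore
\begin{equation}\label{eq:geom}
b_j=1+X_j\qquad(0\le j<n/2).
\end{equation}
For all $j\ge0$, let $\gamma_j=b_j-1-X_j$, and put $g_l=\gamma_{m+\eps+l}$. For $0\le j<n/2$, define
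\begin{align}
E_j&=\mu(1+2^nX^2)-3X+\delta\bigl(2^mX+(1+2^mX)g_j\bigr)
+\sum_{\substack{0\le l\le l'\\ l+l'=2j-\eps}}g_lg_{l'},\label{eq:E}\\
Z_j&=3(\gamma_0+\dots+\gamma_{n+j-1})-\gamma_{n+j}.\notag
\end{align}

\begin{lemma}[The conservation law]\label{lem:law}
For $j\ge0$ and $j+1<n/2$, we have
\[
b_{j+1}Z_{j+1}-2b_jZ_j=4E_j-E_{j+1}.
\]
\end{lemma}

\begin{proof}
Put $U_j=\sum_{0\le v<n+j}\gamma_v$ and $V_j=\sum_{0\le v<n+j}2^{n+j-v}\gamma_v$. Write \eqref{eq:b} with $n+j$ in place of $j$, and substitute $b_u=(1+X_u)+\gamma_u$. The products free of $\gamma$ on the right, minus $(1+X_j)(1+X_{n+j})$, add up to $\mu(1+2^nX^2)-3X+\delta2^mX$. Since $\gamma_v=0$ for $v\le j$, the products linear in $\gamma$ on the right add up to $U_j+XV_j+\delta(1+2^mX)g_j$. The quadratic ones give the last sum in \eqref{eq:E}. Thus
\[
(1+X_j)\gamma_{n+j}=U_j+X_jV_j+E_j\qquad(0\le j<n/2).
\]
Using $U_{j+1}=U_j+\gamma_{n+j}$ and $X_{j+1}V_{j+1}=4X(V_j+\gamma_{n+j})$, we eliminate $V_j$ and get
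\[
4E_j-E_{j+1}=-3U_j+(5+8X)\gamma_{n+j}-(1+2X)\gamma_{n+j+1}.
\]
The right-hand side equals $(1+2X)Z_{j+1}-2(1+X)Z_j$.
\end{proof}

Set $\Lambda_j=2^{-j}b_jZ_j$. For $j+d<n/2$, the lemma gives
\begin{equation}\label{eq:Theta}
\Lambda_{j+d}-\Lambda_j=\Theta(j,d),\qquad\text{where}\quad
\Theta(j,d)=\sum_{i=j}^{j+d-1}\frac{4E_i-E_{i+1}}{2^{i+1}}.
\end{equation}

We now evaluate $E_j$ for small $j$. Substituting \eqref{eq:geom} into \eqref{eq:c} gives, for $0\le l<m$,
\begin{equation}\label{eq:g}
g_l=\sum_{0\le i<l}g_i+\delta2^l\mu+(l+1)2^{2l+\eps}\mu^2+\mu\sum_{0\le i\le 2l-m}2^{2l-m-i}g_i .
\end{equation}
Let $g^\circ_l$, for $l\ge0$, be the solution of \eqref{eq:g} with the last sum omitted. Then $g_l=g_l^\circ$ for $2l<m$, and
\[
\Gamma(t)=\sum_{l\ge0}g_l^\circ t^l=2^\eps\mu^2A+\delta\mu B,\qquad
A=\frac{1-t}{(1-2t)(1-4t)^2},\quad B=\frac{1-t}{(1-2t)^2}.
\]
Partial fractions give
\begin{align*}
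g_l^\circ&=2^{\eps-1}\mu^2\bigl((3l+1)4^l+2^l\bigr)+\delta\mu(l+2)2^{l-1},\\
[t^l]\,A^2&=\tfrac18(3l^3+6l^2+29l-14)\,4^l+\tfrac14(l+11)\,2^l,\\
[t^l]\,AB&=\tfrac12(9l-12)\,4^l+\tfrac18(l^2+15l+56)\,2^l,\\
[t^l]\,B^2&=\tfrac1{24}(l^3+12l^2+35l+24)\,2^l .
\end{align*}
The formula for $A^2$ is also valid for $l=-1$.

Define $E_j^\circ$ and $\Theta^\circ(j,d)$ by using $g^\circ$ in place of $g$. Then
\begin{equation}\label{eq:J}
E_j=E_j^\circ\quad\text{for } 0\le j\le J,\qquad\text{where}\quad J=\lfloor(\mu+2\eps)/4\rfloor .
\end{equation}
Finally, put
\[
\rho(j)=
\begin{cases}
\frac97j^3+\frac9{98}j^2-\frac{963}{686}j&\text{if $n$ is odd},\\[4pt]
\frac97j^3+\frac{183}{49}j^2+\bigl(2\mu+\frac{596}{1029}+\frac{54}{7\mu}\bigr)j&\text{if $n$ is even}.
\end{cases}
\]

\begin{proposition}\label{prop:cubic}
{\rm(a)} If $j+d<n/2$ and a prime $\ell\nmid42$ divides $b_j$ and $b_{j+d}$, then
\[
\Theta^\circ(j,d)\equiv\mu\bigl(\rho(j+d)-\rho(j)\bigr)\pmod\ell .
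\]

{\rm(b)} Suppose that $Z_0,\dots,Z_J$ are integers. Then there is a polynomial $\pi(j)=\pi(0)+42^4\mu\rho(j)$ with integer coefficients such that $b_j$ divides $\pi(j)$ for $0\le j\le J$. If $m\ge10^5$, then moreover $|\pi(j)|\le m^{3m}$ for these~$j$.
\end{proposition}

\begin{proof}
The last sum in $E_j^\circ$ equals $\frac12[t^{2j-\eps}]\Gamma^2+\frac\delta2(g_j^\circ)^2$. By the formulas above,
\[
E_j^\circ=\sum_{a=0}^4P_a(j)X^a,\qquad 24\mu P_a\in\ZZ[j],\qquad P_0=\mu .
\]
Write $\sim$ for equality up to a summand independent of $j$. For odd $n$,
\[
P_1=-3,\qquad P_2\sim\tfrac12\mu^2j,\qquad P_3=0,\qquad P_4\sim\tfrac14(6j^3-3j^2+13j).
\]
For even $n$,
\begin{align*}
P_1&=2^m+\tfrac12(j+\mu-4),\\
P_2&\sim\tfrac16j^3+\bigl(\tfrac\mu2+\tfrac98\bigr)j^2+\bigl(2^{m-1}+\tfrac{\mu^2}4+4\mu+\tfrac{83}{24}\bigr)j,\\
P_3&\sim\tfrac34j^2+\bigl(3\cdot2^{m-1}+\tfrac{3\mu+7}4\bigr)j,\\
P_4&\sim\tfrac32j^3+\tfrac{21}8j^2+\bigl(\tfrac{35}8+\tfrac9\mu\bigr)j .
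\end{align*}
Let $R_a$ be the polynomial solution of
\[
2^{a-1}R_a(j+1)-R_a(j)=2P_a(j)-2^{a-1}P_a(j+1),
\]
normalized by $R_1(0)=0$ when $a=1$. Then $R_0=-3\mu$. The only new denominators are $2$ in $R_1$, $3^3$ in $R_3$ and $7^4$ in $R_4$, so $42^4\mu R_a\in\ZZ[j]$. For odd $n$, we find
\[
R_1=-3j,\qquad R_2\sim0,\qquad R_3=0,\qquad -R_4\sim\tfrac97j^3+\tfrac9{98}j^2+\tfrac{1095}{686}j .
\]
For even $n$, we find
\begin{align*}
R_1&=\tfrac14j^2+\bigl(2^m+\tfrac\mu2-\tfrac{11}4\bigr)j,&
-R_2&\sim j^2+\bigl(2\mu+\tfrac32\bigr)j,\\
R_3&\sim-\tfrac12j^2-\bigl(2^m+\tfrac\mu2+\tfrac{11}6\bigr)j,&
-R_4&\sim\tfrac97j^3+\tfrac{585}{196}j^2+\bigl(\tfrac{5025}{1372}+\tfrac{54}{7\mu}\bigr)j .
\end{align*}
Put $\Phi(j,x)=\mu\sum_{a=0}^4R_a(j)x^{a-1}$. The definition of the $R_a$ and their values give
\[
\Theta^\circ(j,d)=\Phi(j+d,X_{j+d})-\Phi(j,X_j),\qquad \Phi(j,-1)\sim\mu\rho(j).
\]
Since $X_j\equiv-1\pmod{b_j}$, part (a) follows.

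For (b), let $\pi(j)=42^4\bigl(\Lambda_0-\Phi(0,\mu)+\Phi(j,-1)\bigr)$, which lies in $\ZZ[j]$. For $j\le J$, \eqref{eq:Theta} and \eqref{eq:J} give $\Lambda_j=\Lambda_0-\Phi(0,\mu)+\Phi(j,X)$. Hence
\[
X\pi(j)=42^4\mu\,b_jZ_j+42^4X\bigl(\Phi(j,-1)-\Phi(j,X)\bigr).
\]
The last summand is an integer polynomial in $X$ that vanishes at $X=-1$. So $b_j=1+X$ divides $X\pi(j)$, and hence divides $\pi(j)$.

It remains to bound $\pi$. Induction in \eqref{eq:b} gives $b_j\le m^{j+1}$ for $0\le j\le n-2$, because each of the $m$ products is at most $\max(m^j,m^{2j-n+2})=m^j$. It follows that $b_{n-1}\le m^{n+1}$ and $b_n\le m^{n+4}$. For $m\ge10^5$, we conclude that $|\Lambda_0|\le m^{n+6}$. The coefficients of the $R_a$ are at most $2^nm^3$ in absolute value, so $|\Phi(0,\mu)|$ and $|\Phi(j,-1)|$ are at most $2^nm^{10}$. Thus $|\pi(j)|\le m^{3m}$.
\end{proof}

\section{Non-integrality of Somos sequences}\label{sec:int}

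In this section we prove Theorem~\ref{th:int}. For $n\le7$, the set $I$ is of Gale--Robinson type, and integrality follows from \cite{FZ}. For $8\le n\le69$, the table in \cite{OEIS} records that $y_{2n}$ or $y_{2n+1}$ is not an integer.

So let $n\ge70$, that is, $\mu\ge34$. We assume that $y_k$ is an integer for $2n\le k<5n/2$, and derive a contradiction. Under this assumption, $Z_j$ is an integer for $0\le j<n/2$. Let $\pi$ be the cubic polynomial of Proposition~\ref{prop:cubic}(b).

The first lemma uses a standard device from the theory of integer-valued functions, going back to P\'olya and Gelfond: an integer difference of absolute value less than $1$ must vanish.

\begin{lemma}\label{lem:large}
We have $m<10^5$.
\end{lemma}

\begin{proof}
Suppose that $m\ge10^5$, and let $L=\lfloor m/100\rfloor$. For $0\le j\le J$, the number
\[
z_j=\frac{\pi(j)}{1+X}=\pi(j)\sum_{l=1}^L\frac{(-1)^{l-1}}{X^{l}}+\frac{(-1)^L\pi(j)}{X^L(1+X)}
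\]
is an integer. Let $T$ be the shift $j\mapsto j+1$, and put $\phi=\prod_{l=1}^L(2^lT-1)^4$. This operator annihilates the first summand on the right. Its coefficients are integers whose absolute values add up to at most $2^{2L(L+3)}$. Hence, for $m/8\le j\le J-4L$,
\[
|(\phi z)_j|\le2^{2L(L+3)}\,m^{3m}\,2^{-Lm/8}\le m^{3m}\,2^{-Lm/10}<1,
\]
where we used $2(L+3)\le m/40$ and $L>30\log_2m$. So $(\phi z)_j=0$ for these $j$.

It follows that $z_j=\sum_{l=1}^Lq_l(j)X^{-l}$ for $m/8\le j\le J$, with polynomials $q_l$ of degree at most~$3$. The sequence
\[
(1+X)\sum_{l=1}^Lq_l(j)X^{-l}-\pi(j)
\]
satisfies a linear recurrence of order $4L+4$ and vanishes at $4L+4$ consecutive integers. It is therefore identically zero. Comparing the coefficients of the powers of $X$ gives $q_L=0$, then $q_l+q_{l+1}=0$ for $1\le l<L$, and finally $\pi=q_1=0$. But $\pi$ has degree~$3$.
\end{proof}

\begin{lemma}\label{lem:medium}
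We have $\mu\in\{34,35,\dots,59\}\cup\{60,65,\dots,155\}\cup\{165\}$.
\end{lemma}

\begin{proof}
Let $\ell\in\{5,11,13,19,29\}$, so that $2$ is a primitive root modulo $\ell$. Suppose that $\ell\nmid\mu$ and $\mu\ge4(4\ell-5)$. Then $\ell$ divides $1+2^j\mu$ for some $j\le\ell-2$, and hence for the four indices $j+i(\ell-1)\le J$ with $0\le i\le3$. These are four distinct roots of $\pi$ modulo~$\ell$. This is impossible, since the leading coefficient $\frac97\cdot42^4\mu$ is prime to $\ell$.

Thus $\mu$ is divisible by $5$, $11$, $13$, $19$, $29$ as soon as it is at least $60$, $156$, $188$, $284$, $444$, respectively. If $\mu\ge188$, then $\mu$ is divisible by $715$, and consequently by $715\cdot19\cdot29>10^5$. This contradicts Lemma~\ref{lem:large}. The values below $188$ that remain are those listed.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:int}]
Suppose that $j+d<n/2$ and that an odd prime $\ell$ divides both $1+2^j\mu$ and $2^d-1$. Then $\ell$ divides $b_j$ and $b_{j+d}$, so \eqref{eq:Theta} gives
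\begin{equation}\label{eq:test}
\Theta(j,d)\equiv0\pmod\ell .
\end{equation}
We show that \eqref{eq:test} fails for each value of $\mu$ left by Lemma~\ref{lem:medium}, and for both parities of $n$. In Table~\ref{tab}, a bar denotes a residue class of $\mu$ modulo $\ell$. An entry applies whenever $j+d\le J$, because then $\Theta=\Theta^\circ$.

\begin{table}[ht]
\[
\begin{array}{c|c|c|l}
n&\ell&d&(\mu,\ j,\ \Theta^\circ(j,d)\bmod\ell)\\ \hline
\text{even}&3&2&(\bar2,2,1),\ (\bar1,3,2)\rule{0pt}{11pt}\\
&5&4&(\bar4,4,3),\ (\bar2,1,4),\ (\bar1,2,2),\ (\bar3,3,4)\\
&11&10&(90,4,8),\ (105,6,2),\ (120,0,8),\ (135,7,9),\ (150,8,7)\\
&13&12&(165,10,3)\\
&19&18&(75,0,4)\\
&23&11&(45,0,5)\\
&31&5&(60,4,26)\\ \hline
\text{odd}&5&4&(\bar4,0,1),\ (\bar2,1,1),\ (\bar1,6,3),\ (\bar3,11,4)\rule{0pt}{11pt}\\
&7&3&(\bar6,0,2),\ (\bar3,1,5),\ (\bar5,2,4)\\
&11&10&(43,0,8),\ (60,1,6),\ (65,0,8),\ (70,3,5),\\
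&&&(85,2,2),\ (95,8,1),\ (100,5,8),\ (105,16,4),\\
&&&(120,0,8),\ (130,9,7),\ (140,2,2),\ (155,5,8)\\
&13&12&(165,10,12)\\
&17&8&(50,0,12),\ (53,3,14),\ (135,0,12)
\end{array}
\]
\caption{Nonzero residues of $\Theta^\circ$}\label{tab}
\end{table}

For $\ell\ne3,7$, the residues are obtained by substitution into Proposition~\ref{prop:cubic}(a). For $\ell=3,7$, they come directly from \eqref{eq:E} and \eqref{eq:Theta}, where the summand $2^n\mu X^2$ cancels identically. The data needed are as follows.
\begin{itemize}
\item For even $n$, the sequence $g^\circ_l\bmod3$ has period $6$. It begins with $0,0,2,1,1,2$ if $\mu\equiv2$, and with $2,0,0,2,1,1$ if $\mu\equiv1$. In both entries, the coefficient of $2^m$ in $\Theta^\circ$ vanishes modulo~$3$.
\item For odd $n$ and $j=0,\dots,5$, the last sum in $E_j^\circ$ is congruent modulo $7$ to $\mu^4$ times $0,1,3,3,4,5$, respectively.
\end{itemize}

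For even $n$, the rows $\ell=3,5$ leave only the multiples of $15$ from $45$ to $165$, and the other rows cover these. For odd $n$, the row $\ell=5$ leaves $36,38,43,48,53$ and the multiples of~$5$. The other rows cover all of these except $\mu=35$ and $\mu=36$. In these two cases $J=9$, and we go slightly beyond $J$ by keeping the last sum in \eqref{eq:g}.

Let $\mu=36$, so that $n=75$. Take $\ell=73$, $j=1$, $d=9$. Proposition~\ref{prop:cubic}(a) gives $\Theta^\circ\equiv4$. By \eqref{eq:g}, we have $g_{19}-g^\circ_{19}=\mu(2g_0+g_1)=22\mu^3$, so $E_{10}-E_{10}^\circ=44\mu^5$. Therefore
\[
\Theta(1,9)\equiv4-2^{-10}\cdot44\mu^5\equiv64\pmod{73}.
\]

Let $\mu=35$, so that $n=73$. Take $\ell=17$, $j=4$, $d=8$. Again $\Theta^\circ\equiv4$. Modulo $17$, we have
\[
(g_0,\dots,g_{10})\equiv(2,1,14,2,12,11,11,6,9,12,7).
\]
By \eqref{eq:g}, the differences $g_l-g_l^\circ$ for $l=18,\dots,23$ are congruent to $2,9,4,3,8,0$. Hence the differences $E_j-E_j^\circ$ for $j=10,11,12$ are congruent to $3,4,1$, and
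\[
\Theta(4,8)\equiv4+3\cdot2^{-10}+4\cdot2^{-11}-2^{-12}\equiv2\pmod{17}.
\]
Thus \eqref{eq:test} fails in every case, which is the required contradiction.
\end{proof}

\end{document}
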